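\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\im}{\operatorname{im}}
\newcommand{\x}{\textnormal{x}}
\newcommand{\wo}{\setminus}

\begin{document}

\title{Higher spectral sequences in all directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $n$ compatible filtrations of a chain complex or a space, each weight vector $v\in\RR^n_{\geq0}$ merges them into one filtration and thus yields a spectral sequence. For every $n$ and every $v$ we determine exactly which of its differentials can be non-zero. The answer has a phase transition. Below a critical length there is a discrete sequence of differentials, and the pages are those of Matschke's higher spectral sequence. Above it there are dense families of further differentials. With these included, first quadrant systems converge in every direction, rational or not. The main tool is an analog of Massey's derived couple for $n$ filtrations.
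\end{abstract}

\section{Introduction}

Start with one of the following:
\begin{enumerate}[label=(\alph*)]
\item a chain complex with $n$ compatible $\ZZ$-filtrations, or
\item a space with $n$ compatible $\ZZ$-filtrations, and a generalized homology theory.
\end{enumerate}
The pieces of the common refinement sit at the points $P\in\ZZ^n$. A weight vector $v\in\RR^n_{\geq0}\wo\{0\}$ places the piece at $P$ in filtration degree $v(P)=\sum v_iP_i$. The resulting spectral sequence has a differential $d^\rho$ for each positive length $\rho\in v(\ZZ^n)$. For integer weights this is an ordinary spectral sequence. For irrational weights the lengths are dense.

Matschke~\cite{M1,M2} attaches to the same data a higher spectral sequence, whose pages are indexed by words. For $n=2$ he shows that finite words lead to the limit along every rational slope. He also observes that irrational slopes can be approximated, but that the resulting page is not naturally connected to the limit without further assumptions or steps backwards~\cite[\S3.4]{M2}. So one would like to know which differentials exist in a given direction, and which of them the words capture.

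We answer both questions for all $n$ and all $v$. Call a length $\rho$ \emph{effective} for $v$ if $d^\rho\neq0$ in some example. Informally, the results are as follows.
\begin{enumerate}
\item Each word, unless it ends in a letter $j^\infty$, yields a \emph{derived system}. This has all the long exact sequences of the original, and its first page is the page of that word.
\item A length $\rho$ is effective if and only if a lattice path crosses the slab $0\leq v\leq\rho$ without leaving it.
\item The direction $v$ determines an infinite word and a critical length $\rho_c\in(0,\infty]$. The effective lengths below $\rho_c$ correspond to the steps of this word.
\item If $v$ is not a multiple of an integer vector, then $\rho_c<\infty$. The effective lengths above $\rho_c$ fill out explicit cosets of dense subgroups of $\RR$. The subgroup jumps at most $n-2$ times.
\item For first quadrant systems, these differentials connect the first page to the limit.
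\end{enumerate}
The result says something already about ordinary spectral sequences. If two filtrations are combined with weights $5$ and $8$, then the effective lengths are
\[
5,\ 8,\ 10,\ 11,\ 12,\ 13,\ \dots
\]
Thus $d^9$ always vanishes. On the other hand $d^{11}$ need not vanish, although $11$ is not a sum of fives and eights.

\paragraph{Earlier work.}
For $n=1$ the derived system is Massey's derived couple~\cite{Ma}, and on chains it is Deligne's d\'ecalage~\cite{De}. Spectral sequences over linear orders other than $\ZZ$ appear in Hu~\cite{Hu}, in~\cite{M1}, and in Castelo-Mourelle--Vandervorst~\cite{CV}. The sets $B_\omega$ below, and Lemma~\ref{lemB} for words without extension steps, are from~\cite{M2}.

The recursion behind the words is the \emph{fully subtractive algorithm}, which was studied in percolation theory by Meester--Nowicki~\cite{MN} and Kraaikamp--Meester~\cite{KM}. It is known to compute the thickness at which a discrete hyperplane becomes connected; see Domenjoud--Jamet--Toutant~\cite{DJT}, Berth\'e--Jamet--Jolivet--Proven\c{c}al~\cite{BJJP} and Domenjoud--Proven\c{c}al--Vuillon~\cite{DPV}. For two integer weights this is closely related to the theorem of Fine and Wilf~\cite{FW}. The idea of simplifying a slab by this algorithm belongs to that literature. Our question, whether a single component reaches across the slab, is a different one, and we prove what is needed for it.

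\paragraph{Outline.}
Section~\ref{secPre} recalls exact couple systems and words. Section~\ref{secDef} defines the derived systems and the pages in direction $v$. The main theorem and some examples are in Section~\ref{secMain}, and the proof is in Section~\ref{secProof}. Section~\ref{secTwo} makes the case $n=2$ explicit.

\section{Preliminaries on spectral systems}\label{secPre}

We follow~\cite{M1,M2} and suppress homological degrees. Let $\NN=\{0,1,\dots\}$ and $[n]=\{1,\dots,n\}$. Order $\ZZ^n$ coordinatewise, and let $e_1,\dots,e_n$ be its standard basis. The letters $b,p,q,z$ denote downsets of $\ZZ^n$, and we write $\infty$ for the downset $\ZZ^n$.

An \emph{exact couple system} $E$ consists of Abelian groups $E^p_q$ for $q\subseteq p$, maps $\ell$ that make $E^p_q$ a functor of the pair $(p,q)$, and natural maps $k:E^p_q\to E^q_\emptyset$, such that the triangles
\[
E^q_\emptyset\xrightarrow{\ \ell\ }E^p_\emptyset\xrightarrow{\ \ell\ }E^p_q\xrightarrow{\ k\ }E^q_\emptyset
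\]
are exact. By the braid lemma, each triple $z\subseteq q\subseteq p$ then gives an exact triangle $E^q_z\to E^p_z\to E^p_q\to E^q_z$, whose last map is $d=\ell k$. The system is \emph{excisive} if every $\ell:E^p_{p\cap q}\to E^{p\cup q}_q$ is an isomorphism. The two settings of the introduction give $E^p_q=H(F_p/F_q)$ and $E^p_q=h_*(X_p,X_q)$, and compatibility of the filtrations means excision. \emph{From now on $E$ is excisive.} Its \emph{limit} is $E^\infty_\emptyset$.

We say that $E$ is \emph{supported on} $\Sigma\subseteq\ZZ^n$ if $E^p_q=0$ whenever $p\wo q$ misses $\Sigma$. In that case $\ell$ is an isomorphism between nested pairs that have the same intersections with $\Sigma$.

For $z\subseteq q\subseteq p\subseteq b$ put
\[
S^{pz}_{bq}:=\frac{\ker(d:E^p_q\to E^q_z)}{\im(d:E^b_p\to E^p_q)}
=\frac{\im(E^p_z\to E^p_q)}{\ker(E^p_q\to E^b_q)}\cong\im(E^p_z\to E^b_q).
\]
We use two facts from~\cite{M1}, recalled in~\cite[\S2]{M2}.
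\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} If $z=p'$ and $q=b'$, there is a differential $S^{pz}_{bq}\to S^{p'z'}_{b'q'}$ with kernel $S^{pq'}_{bq}$ and cokernel $S^{p'z'}_{pq'}$.
\item\label{S2} The subgroups $G_p:=\im(E^p_\emptyset\to E^\infty_\emptyset)$ satisfy $G_p/G_q\cong S^{p\,\emptyset}_{\infty q}$.
\end{enumerate}

The \emph{components} of a subset of $\ZZ^n$ are those of its comparability graph. In a difference of two downsets they are also the components with respect to the unit steps $\pm e_i$. The \emph{$Z$-set} of $S^{pz}_{bq}$ is the union of the components of $p\wo z$ that meet $p\wo q$. Its \emph{$B$-set} is the union of the components of $b\wo q$ that meet $p\wo q$. By~\cite{M1} these two sets determine the $S$-term. We need the following form of that statement.

\begin{lemma}[Natural isomorphisms]\label{lemIso}
Let $(b,p,q,z)\subseteq(b',p',q',z')$ satisfy $p\wo q=p'\wo q'$ and have the same $Z$-set and the same $B$-set. Then $\ell:S^{pz}_{bq}\to S^{p'z'}_{b'q'}$ is an isomorphism.
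\end{lemma}

\begin{proof}
By excision $E^p_q\cong E^{p'}_{q'}$. The sets $z\cup Z$ and $p\wo Z$ are downsets, and the composite $E^{z\cup Z}_z\to E^p_z\to E^p_{p\wo Z}$ is an excision isomorphism. Hence $E^p_z$ and $E^p_{p\wo Z}$ have the same image in $E^p_q$. Since $E^p_{p\wo Z}\cong E^{p'}_{p'\wo Z}$, the numerators agree.

Likewise $E^{q\cup B}_q\to E^b_q\to E^b_{b\wo B}$ is an isomorphism, so the denominator is $\ker(E^p_q\to E^{q\cup B}_q)$. Since $E^{q\cup B}_q\cong E^{q'\cup B}_{q'}$, the denominators agree.
\end{proof}

By a \emph{word} we mean an admissible word of~\cite{M2} that does not end in a letter $j^\infty$. Each word $\omega$ comes with a set $Y_\omega\subseteq[n]$ of \emph{active} letters, a basis $\delta^1_\omega,\dots,\delta^n_\omega$ of $\ZZ^n$, a vector $a_\omega$ and a set $B_\omega$. For the empty word, $Y=[n]$, $\delta^i=e_i$, $a=0$ and $B=\{0\}$. For an active letter $j$, a word can be prolonged in two ways. Data that are not mentioned stay the same.
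\begin{itemize}
\item Appending $j$ replaces $\delta^i$ by $\delta^i-\delta^j$ for $i\in Y\wo\{j\}$, $a$ by $a+\delta^j$, and $B$ by $B+\{0,\delta^j\}$.
\item Appending $j^\infty\x$, which we call \emph{saturating} $j$, replaces $Y$ by $Y\wo\{j\}$ and $B$ by $B+\ZZ\delta^j$.
\end{itemize}
Put
\[
V_\omega:=\sum_{i\notin Y_\omega}\ZZ\delta^i_\omega,\qquad
C_\omega:=V_\omega+\sum_{i\in Y_\omega}\NN\delta^i_\omega,\qquad
r^i_\omega:=a_\omega+\delta^i_\omega\quad(i\in Y_\omega).
\]
The cone $C_\omega$ contains $\NN^n$ and grows with $\omega$. The \emph{$\omega$-page} of~\cite{M2} consists of the $S$-terms $S(P;\omega)$ with $Z$-set $P-B_\omega$ and $B$-set $P+B_\omega$. Its $i$-th differential lowers $P$ by $r^i_\omega$.

\section{Higher spectral sequences in a given direction}

\subsection{Definition of derived systems and $v$-pages}\label{secDef}

Let $I_\omega$ be the lattice of all $p\subseteq\ZZ^n$ with $p-C_\omega\subseteq p$. These are downsets. Since $a_\omega\in C_\omega$, they satisfy $p-a_\omega\subseteq p\subseteq p+a_\omega$.

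\begin{definition}[Derived system]
For $q\subseteq p$ in $I_\omega$ and $a=a_\omega$, put
\[
(\partial_\omega E)^p_q:=\im\bigl(E^p_{q-a}\to E^{p+a}_q\bigr)\cong S^{p,\,q-a}_{p+a,\,q}.
\]
\end{definition}

Now fix $v\in\RR^n_{\geq0}\wo\{0\}$ and regard it as a homomorphism $\ZZ^n\to\RR$. We call $v(P)$ the \emph{level} of $P$. Let $h_\lambda=\{v\leq\lambda\}$ and $h^\circ_\lambda=\{v<\lambda\}$.

\begin{definition}[$v$-pages]
For $\lambda\in v(\ZZ^n)$ and real $\rho>0$, let $p=h_\lambda$ and $q=h^\circ_\lambda$. Define
\begin{align*}
\EE^\rho_\lambda&:=S^{pz}_{bq}\quad\text{with } z=h_{\lambda-\rho},\ b=h^\circ_{\lambda+\rho},\\
\EE^{\rho+}_\lambda&:=S^{pz}_{bq}\quad\text{with } z=h^\circ_{\lambda-\rho},\ b=h_{\lambda+\rho}.
\end{align*}
For $\rho\in v(\ZZ^n)$, fact~\ref{S1} gives differentials $d^\rho:\EE^\rho_\lambda\to\EE^\rho_{\lambda-\rho}$, whose homology is $\EE^{\rho+}$. The length $\rho$ is \emph{effective} if $d^\rho\neq0$ for some $E$.
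\end{definition}

If $v(\ZZ^n)=\ZZ$, this is the usual spectral sequence of the filtration $(h_\lambda)$.

\begin{definition}[The word of a direction]
To obtain $\omega_0$, start with the empty word and saturate every $j$ with $v_j=0$. To obtain $\omega_{m+1}$ from $\omega_m$, append an active letter $j$ for which $v(\delta^j)$ is minimal (the smallest such $j$, say). Then saturate every active $i$ for which $v(\delta^i)$ has become zero.
\end{definition}

We abbreviate the subscript $\omega_m$ to $m$. Thus $v$ vanishes on $V_m$ and is positive on the active $\delta^i_m$. Put $\rho_m:=v(a_m)$. Then $\rho_0=0$ and
\begin{equation}\label{eqStep}
\rho_{m+1}-\rho_m=\min_{i\in Y_m}v(\delta^i_m).
\end{equation}
The \emph{critical length} is $\rho_c:=\lim\rho_m\in(0,\infty]$.

Let $R$ be the set of letters that are appended infinitely often. Choose $m_0$ such that after $\omega_{m_0}$ only letters of $R$ are appended and nothing is saturated. The letters in $F:=Y_{m_0}\wo R$ are called \emph{frozen}. For $i\in F$ the vector $r^i_m$ is constant for $m\geq m_0$, and we put $\tau_i:=v(r^i_m)$. Since $\tau_i>\rho_m$ for all $m$, we have $\tau_i\geq\rho_c$.

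If $R=\{j\}$, then $v(\delta^j_m)$ is eventually constant, so $\rho_c=\infty$ and $F=\emptyset$. In this case $v(\ZZ^n)$ is cyclic.

Suppose instead that $|R|\geq2$. For $m\geq m_0$, each step lowers the positive number $\sum_{i\in R}v(\delta^i_m)$ by $(|R|-1)(\rho_{m+1}-\rho_m)$. So $\rho_c<\infty$, and the minimum in~\eqref{eqStep} tends to $0$. For $i\in R$ the non-increasing sequence $v(\delta^i_m)$ equals this minimum infinitely often, so it tends to $0$ as well. In particular $v(\ZZ^n)$ is not cyclic, and
\begin{equation}\label{eqSum}
\sum_{i\in R}v(\delta^i_m)=(|R|-1)(\rho_c-\rho_m)\qquad(m\geq m_0).
\end{equation}
For $\rho>\rho_c$ we define
\[
\Lambda_0:=V_m+\sum_{i\in R}\ZZ\delta^i_m,\qquad
\Lambda(\rho):=\Lambda_0+\sum_{i\in F,\ \tau_i\leq\rho}\ZZ\delta^i_m,\qquad
\Gamma(\rho):=\rho_m+v(\Lambda(\rho)).
\]
None of these depends on $m\geq m_0$. The group $v(\Lambda_0)$ is dense in $\RR$. Once $\rho\geq\tau_i$ for all $i\in F$, we have $\Gamma(\rho)=v(\ZZ^n)$.

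\subsection{Main theorem}\label{secMain}

\begin{theorem}[Main theorem]\label{thmMain}
Let $E$ be an excisive exact couple system over the downsets of $\ZZ^n$.
\begin{enumerate}[label=(\alph*)]
\item\label{itDer} \emph{(Derived systems.)} For every word $\omega$, the system $E':=\partial_\omega E$ over $I_\omega$ is excisive and has the same limit as $E$. With $a=a_\omega$, there are natural long exact sequences
\[
\cdots\to E'^{\,q}_\emptyset\to E'^{\,p}_\emptyset\to E'^{\,p}_q\to E'^{\,q-a}_\emptyset\to E'^{\,p-a}_\emptyset\to\cdots.
\]
If $p\wo q=P+V_\omega$, then $E'^{\,p}_q\cong S(P;\omega)$. For $j\in Y_\omega$ and $\delta=\delta^j_\omega$,
\[
(\partial_{\omega j}E)^p_q=\im\bigl(E'^{\,p}_{q-\delta}\to E'^{\,p+\delta}_q\bigr),
\]
and $\partial_{\omega j^\infty\x}E$ is the restriction of $E'$ to $I_{\omega j^\infty\x}$.
\end{enumerate}
Moreover, the following holds for every $v\in\RR^n_{\geq0}\wo\{0\}$.
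\begin{enumerate}[label=(\alph*),resume]
\item\label{itPages} \emph{(Subcritical pages.)} For $\rho_m<\rho\leq\rho_{m+1}$ there are natural isomorphisms
\[
\EE^\rho_\lambda\cong(\partial_{\omega_m}E)^{h_\lambda}_{h^\circ_\lambda}.
\]
If the coordinates of $v$ are linearly independent over $\mathbb Q$, this says $\EE^\rho_{v(P)}\cong S(P;\omega_m)$.

\item\label{itZig} \emph{(Zigzags.)} Let $E$ be supported on $\Sigma$. If $d^\rho\neq0$ on $\EE^\rho_\lambda$, then $\Sigma\cap\{\lambda-\rho\leq v\leq\lambda\}$ contains a zigzag
\[
P_1\geq Q_1\leq P_2\geq\dots\leq P_s\geq Q_s,\qquad v(P_1)=\lambda,\quad v(Q_s)=\lambda-\rho.
\]
Conversely, if it contains such a zigzag, then $d^\rho\neq0$ on $\EE^\rho_\lambda$ for the homology of some filtered finite graph whose system is supported on $\Sigma$.

\item\label{itClass} \emph{(All differentials.)} A length $\rho>0$ is effective if and only if one of the following holds:
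\begin{enumerate}[label=(\roman*)]
\item $\rho=\rho_m$ for some $m\geq1$;
\item $\rho=\rho_c<\infty$, and either $|R|=2$ or $\tau_i=\rho_c$ for some $i\in F$;
\item $\rho>\rho_c$ and $\rho\in\Gamma(\rho)$.
\end{enumerate}

\item\label{itConv} \emph{(Convergence.)} Suppose that $E$ is supported on $\NN^n$ and that $E^p_q$ takes increasing unions in $p$ to colimits. Fix $\lambda$. Then there is a discrete set of lengths such that, as $\rho$ grows, $\EE^\rho_\lambda$ changes only by taking homology with respect to $d^\rho$ at these lengths. The changes are surjections for $\rho>\lambda$, and
\[
\operatorname*{colim}_{\rho>\lambda}\EE^\rho_\lambda\cong G_{h_\lambda}/G_{h^\circ_\lambda}.
\]
The filtration $(G_{h_\lambda})$ of the limit is exhaustive, vanishes for $\lambda<0$, and jumps only on the discrete set $v(\NN^n)$.
\end{enumerate}
\end{theorem}

Outside the hypotheses of~\ref{itConv} we make no claim about convergence. Parts~\ref{itDer}--\ref{itClass} need no finiteness assumption.

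\begin{remark}[Words and directions]
Every word $\omega$ without saturations equals $\omega_{|\omega|}$ for any $v$ that is positive on all $\delta^i_\omega$. Indeed, if $j$ was appended at some stage, then the differences $\delta^i-\delta^j$ of that stage are non-zero elements of $C_\omega$, so $j$ was the unique minimizer. Hence the pages of such words are exactly the subcritical pages of the directions with rationally independent coordinates.
\end{remark}

\begin{remark}[D\'ecalage]
Let $E$ come from a graded complex with filtration $(F_p)$, and let $a=a_\omega$. For $p\in I_\omega$ define a subcomplex $D_p$, given in degree $t$ by $F_{p+ta}\cap d^{-1}F_{p+(t-1)a}$. Then $H_t(D_p/D_q)$ is the degree $t$ part of
\[
F_{p+ta}\cap d^{-1}F_{q+(t-1)a}\quad\text{modulo}\quad F_{q+ta}+dF_{p+(t+1)a}.
\]
This is $(\partial_\omega E)^{p+ta}_{q+ta}$. So the derived system comes from a filtration of the same complex. If that complex is a differential algebra with $F_pF_q\subseteq F_{p+q}$, the Leibniz rule gives $D_pD_q\subseteq D_{p+q}$.
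\end{remark}

\begin{example}[Integer weights]
If $v\in\NN^n$, then $\rho_c=\infty$. The effective lengths of this ordinary spectral sequence are therefore the numbers $\rho_m$. To find them, repeatedly subtract a smallest non-zero weight from the other non-zero weights, and keep a running total of what was subtracted. For
\[
(5,8)\to(5,3)\to(2,3)\to(2,1)\to(1,1)\to(1,0)\to(1,0)\to\cdots
\]
this gives the list in the introduction. A non-zero $d^{11}$ is carried by the zigzag $(-1,2)\geq(-1,1)\leq(0,1)\geq(0,0)$.
\end{example}

\begin{example}[Two phase transitions]
Let $v=(1,\sqrt2,\pi)$. Then $R=\{1,2\}$, $F=\{3\}$, $\rho_c=1+\sqrt2$ and $\tau_3=\pi$. The effective lengths are the $\rho_m$, then all elements of $\ZZ+\sqrt2\,\ZZ$ in $[1+\sqrt2,\pi)$, and then all elements of $v(\ZZ^3)$ in $[\pi,\infty)$.

This behavior is typical. For $n\geq3$ and Lebesgue almost every $v$, only two of the sequences $v(\delta^i_m)$ tend to zero~\cite{MN,KM}. So almost every direction has $|R|=2$ and $n-2$ frozen letters.
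\end{example}

\begin{example}[Higher Leray--Serre spectral sequence]
For a tower of fibrations, the system of~\cite[\S5]{M1} is built from preimages of skeleta. For an additive homology theory it satisfies the hypotheses of~\ref{itConv}. Take any $v$ with rationally independent coordinates whose word begins with $12\dots n$. Then the second page $S(P;12\dots n)$, which is the iterated homology of the fibers, is a $v$-page. The differentials listed in~\ref{itClass} lead from it to the homology of the total space.
\end{example}

\subsection{Proof of the main theorem}\label{secProof}

We begin with two combinatorial lemmas. In both we fix a word $\omega$ and drop it from the notation.

\begin{lemma}\label{lemB}
\begin{enumerate}[label=(\arabic*)]
\item We have $0,a\in B$, $B+V=B$, $B=a-B$ and $B\subseteq C$.
\item For $y\in B$ and $i\in[n]$, we have $y-e_i\in B\cup(-C)$ and $y+e_i\in B\cup(a+C)$.
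\item The set $B$ is connected by unit steps, and so is $B\cup(B+\delta^i)$ for each $i\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the word, and mark the data of the prolonged word by primes. Part (1) is immediate.

By the symmetry in (1), it suffices to prove the first half of (2). It is preserved by saturating $j$, because $\ZZ\delta^j$ is added to both $B$ and $C$. Suppose that $j$ is appended, and consider $y$ and $y+\delta^j$ with $y\in B$. If $y-e_i\in B$, then both $y-e_i$ and $y+\delta^j-e_i$ lie in $B'$. Otherwise $y-e_i=-c$ with $c\in C\subseteq C'$, and it remains to look at $\delta^j-c$. If $c\in V$, this lies in $B'$. If not, then $c\in\delta^l+C$ for some $l\in Y$. As $\delta^l-\delta^j\in C'$, we get $\delta^j-c\in-C'$.

For (3), note that $r^i-e_i\in B$ for all $i\in Y$. This holds for the empty word, and $r^i$ changes only when $i$ is appended, in which case it grows by $\delta^i$. Also $r^i=a+\delta^i\in B+\delta^i$. So a unit step joins $B$ to $B+\delta^i$. If $B$ is connected, it follows that $B\cup(B+\delta^i)$ and $B+\ZZ\delta^i$ are connected, which completes the induction.
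\end{proof}

Let $q\subseteq p$ lie in $I_\omega$, and put $A=p\wo q$. Join two points of $A$ if their difference lies in $\pm C$, and call the resulting components \emph{$C$-components}. If $x$ and $x+c$ lie in $A$ and $c=c'+c''$ with $c',c''\in C$, then $x+c'\in A$. So the $C$-components are also the components with respect to the steps $\pm\delta^i$ for $i\in Y$ and the steps in $V$.

\begin{lemma}[Components]\label{lemComp}
If $A_1$ is a $C$-component of $A$, then $A_1+B$ is a component of $(p+a)\wo q$, and $A_1-B$ is a component of $p\wo(q-a)$.
\end{lemma}

\begin{proof}
The second claim follows from the first by replacing $(p,q)$ with the negatives of the complements of $q$ and $p$. For the first, Lemma~\ref{lemB}(1) gives $B\subseteq C\cap(a-C)$, so $A_1+B\subseteq(p+a)\wo q$. By Lemma~\ref{lemB}(3), the set $A_1+B$ is connected.

It remains to show that no unit step leads from $A_1+B$ to another point of $(p+a)\wo q$. Let $x\in A_1$ and $y\in B$. Suppose that $x+y+e_i\in p+a$ and $y+e_i\notin B$. By Lemma~\ref{lemB}(2), the point $x':=x+y+e_i-a$ lies in $p\cap(x+C)$, hence in $A_1$. So $x+y+e_i=x'+a\in A_1+B$. Suppose next that $x+y-e_i\notin q$ and $y-e_i\notin B$. Then $x+y-e_i$ lies in $(x-C)\wo q$, hence in $A_1$.
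\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
\ref{itDer}
By Lemma~\ref{lemComp}, the $S$-term $E'^{\,p}_q$ has $Z$-set $A-B$ and $B$-set $A+B$, where $A=p\wo q$. These depend only on $A$, so Lemma~\ref{lemIso} gives excision. For $A=P+V$ they are $P\mp B$, which identifies $S(P;\omega)$. The statements about the limit and about saturation hold by definition. The image of $E'^{\,p}_{q-\delta}\to E'^{\,p+\delta}_q$ is the image of $E^p_{q-\delta-a}\to E^{p+\delta+a}_q$, which is $(\partial_{\omega j}E)^p_q$.

Write $H(p)=E^p_\emptyset$, so that $E'^{\,p}_\emptyset=\im(H(p)\to H(p+a))$. The maps in the long exact sequence are the restrictions of the maps $\ell$ and of $k:E^{p+a}_q\to H(q)$. By naturality they are well defined and consecutive composites vanish. We check the remaining inclusions.

An element of $E'^{\,p}_\emptyset$ that vanishes in $E^{p+a}_q$ comes from $H(q)$. Hence it comes from $E'^{\,q}_\emptyset$.

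Let $y\in E'^{\,p}_q$ with $ky=0$. Then $y$ is the image of some $x\in H(p+a)$. Since $y$ comes from $E^p_{q-a}$, it vanishes in $E^{p+a}_p$. So $x$ vanishes there too, and thus $x$ comes from $H(p)$. This means $x\in E'^{\,p}_\emptyset$.

Finally, let $w\in E'^{\,q-a}_\emptyset\subseteq H(q)$ be the image of $w_0\in H(q-a)$, and suppose that $w$ vanishes in $H(p)$. Then $w_0=ky_0$ for some $y_0\in E^p_{q-a}$. The image $y\in E'^{\,p}_q$ of $y_0$ satisfies $ky=w$.

\medskip
\ref{itPages}
All the half-spaces $h_\mu$ and $h^\circ_\mu$ lie in $I_m$, because $v\geq0$ on $C_m$. Let $L=\{v=\lambda\}$ and $T=\rho-\rho_m$. By~\eqref{eqStep}, no active step $\pm\delta^i_m$ fits into the slab $\{\lambda\leq v<\lambda+T\}$. Its $C_m$-components are therefore cosets of $V_m$. Lemma~\ref{lemComp} shows that the $B$-set of $\EE^\rho_\lambda$ is $L+B_m$. In the same way the slab $\{\lambda-T<v\leq\lambda\}$ shows that its $Z$-set is $L-B_m$.

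By the proof of~\ref{itDer}, the group $(\partial_{\omega_m}E)^{h_\lambda}_{h^\circ_\lambda}$ has the same $B$-set and $Z$-set. Both groups receive a map $\ell$ from the $S$-term with
\[
(b,p,q,z)=(h_{\lambda+\rho_m},\,h_\lambda,\,h^\circ_\lambda,\,h_{\lambda-\rho}),
\]
and these maps are isomorphisms by Lemma~\ref{lemIso}. If $v$ is injective, then $L$ is a point and $V_m=0$.

\medskip
\ref{itZig}
Put $p=h_\lambda$, $q=h^\circ_\lambda$, $p'=h_{\lambda-\rho}$, $q'=h^\circ_{\lambda-\rho}$ and $W=\Sigma\cap(p\wo q')$. Let $W_1$ be the union of the components of $W$ that meet level $\lambda$, and let $W_2=W\wo W_1$.

Suppose that $W_1$ meets level $\lambda-\rho$. Take a shortest path in $W$ from level $\lambda$ to level $\lambda-\rho$. Its inner points have levels strictly in between. It alternates by transitivity, and it starts and ends with a descent. So it is a zigzag as in the statement.

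Suppose that $W_1$ does not meet level $\lambda-\rho$. Consider the downsets
\[
\tilde p=q'\cup(W_1-\NN^n),\qquad \tilde z=p'\cup(W_2-\NN^n).
\]
Then $p'\subseteq\tilde z\subseteq q$. No point of $W_1$ is comparable to a point of $W_2$, so $\tilde p\cap W=W_1$ and $\tilde z\cap W=W_2$. Hence $(\tilde p\cap\tilde z)\wo q'$ and $p\wo(\tilde p\cup\tilde z)$ miss $\Sigma$. By excision, $E^{\tilde p}_{q'}\to E^p_{\tilde z}$ is an isomorphism, and so $E^p_{q'}\to E^p_{\tilde z}$ is onto. It follows that
\[
\im(E^p_{p'}\to E^p_q)\subseteq\im(E^p_{\tilde z}\to E^p_q)=\im(E^p_{q'}\to E^p_q).
\]
By~\ref{S1}, the kernel of $d^\rho$ is all of $\EE^\rho_\lambda$.

For the converse, take a shortest zigzag. Let $X$ be the interval with vertices $w_0,\dots,w_s$ and edges $\varepsilon_i$ from $w_{i-1}$ to $w_i$. For $i\geq1$ place $\varepsilon_i$ at $P_i$ and $w_i$ at $Q_i$. Let $X_p$ consist of $w_0$ and the cells placed in $p$. The zigzag inequalities say that each $X_p$ is a subcomplex. The system $H_*(X_p,X_q)$ is excisive and supported on $\Sigma$.

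In cellular chains relative to $w_0$, the chain $\sum\varepsilon_i$ has boundary $w_s$. It therefore defines a class in $\EE^\rho_\lambda$ that $d^\rho$ maps to $[w_s]$. There are no cells below level $\lambda-\rho$. The edges below level $\lambda$ are $\varepsilon_2,\dots,\varepsilon_s$, and their boundaries have coefficient sum zero. Thus $[w_s]\neq0$.

\medskip
\ref{itClass}
By~\ref{itZig} with $\Sigma=\ZZ^n$ and by translation, $\rho$ is effective if and only if the component of $0$ in $\{0\leq v\leq\rho\}$ reaches level $\rho$. For any $m$ with $\rho_m\leq\rho$ put
\[
T=\rho-\rho_m,\qquad A=\{0\leq v\leq T\},
\]
and let $A_1$ be the $C_m$-component of $0$ in $A$. By Lemma~\ref{lemComp}, the component in question is $A_1+B_m$. On $B_m$ we have $0\leq v\leq\rho_m$, and the maximum is attained at $a_m$. Therefore
\begin{equation}\label{eqRen}
\rho\text{ is effective}\iff A_1\text{ contains a point of level }T.
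\end{equation}

\emph{The case $\rho<\rho_c$.} Choose $m$ with $\rho_m\leq\rho<\rho_{m+1}$. By~\eqref{eqStep} we have $A_1=V_m$. So $\rho$ is effective if and only if $T=0$.

\emph{The case $\rho>\rho_c$.} Choose $m\geq m_0$ so large that $v(\delta^i_m)\leq T/2$ for all $i\in R$. For $i\in F$, the step $\delta^i_m$ has $v(\delta^i_m)=\tau_i-\rho_m$, so it fits into $A$ only if $\tau_i\leq\rho$. Hence $A_1\subseteq\Lambda(\rho)$, and~\eqref{eqRen} shows that $\rho\in\Gamma(\rho)$ is necessary.

Conversely, let $\rho\in\Gamma(\rho)$. If $\rho=\tau_i$ for some $i\in F$, then $\delta^i_m\in A_1$ has level $T$. Assume that this is not so. We show that $A_1=A\cap\Lambda(\rho)$, which suffices by~\eqref{eqRen}.

First, two points of $A$ in the same coset of $\Lambda_0$ lie in the same $C_m$-component. To see this, write their difference as an element of $V_m$ plus a sum of steps $\pm\delta^i_m$ with $i\in R$. As long as steps of both signs remain, take a positive one if the current level is at most $T/2$, and a negative one otherwise. This stays in $A$. After that the level moves monotonically to its final value.

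Second, let $i\in F$ with $\tau_i<\rho$. Then $v(\delta^i_m)<T$. Since $v(\Lambda_0)$ is dense, every coset of $\Lambda_0$ contains a point $x$ with $0\leq v(x)\leq T-v(\delta^i_m)$. The step from $x$ to $x+\delta^i_m$ links this coset to its translate by $\delta^i_m$ inside $A$. So all cosets of $\Lambda_0$ in $\Lambda(\rho)$ are linked.

\emph{The case $\rho=\rho_c$.} Let $m\geq m_0$. If $R=\{i,l\}$, then $\delta^i_m+\delta^l_m\in A_1$ has level $T$ by~\eqref{eqSum}. If $\tau_i=\rho_c$ for some $i\in F$, then $\delta^i_m\in A_1$ has level $T$. In both cases $\rho_c$ is effective.

Conversely, suppose that a path of unit steps in $\{0\leq v\leq\rho_c\}$ leads from $0$ to level $\rho_c$. The sets $B_m$ increase with $m$, and $v<\rho_c$ on their union. Let $y$ be the first point of the path outside this union. By Lemma~\ref{lemB}(2), $y$ lies in $-C_m$ or in $a_m+C_m$ for all large $m$. The first is impossible, because $v(y)\geq0$ would force $y\in V_m\subseteq B_m$. Hence $v(y)=\rho_c$, and for all large $m\geq m_0$ we can write
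\[
y\equiv a_m+\sum_{i\in Y_m}c^i_m\delta^i_m\pmod{V_m},\qquad c^i_m\in\NN .
\]
Put $N_m=\sum_ic^i_m$. Then $N_m\geq1$, since $v(y)>\rho_m$. Appending the letter $j$ replaces $c^j_m$ by $N_m-1$ and leaves the other coefficients unchanged.

Suppose that $N_m=1$ for one of these $m$, say $c^i_m=1$. The coefficients then stay the same until $i$ is appended, and appending $i$ would make them all zero. So $i$ is frozen, and $\tau_i=v(y)=\rho_c$.

Otherwise $N_m\geq2$ for all large $m$. Every appended letter then receives a positive coefficient, so eventually $c^i_m\geq1$ for all $i\in R$. By~\eqref{eqSum},
\[
\rho_c-\rho_m=v(y-a_m)\geq(|R|-1)(\rho_c-\rho_m).
\]
Hence $|R|=2$.

\medskip
\ref{itConv}
The set $v(\NN^n)$ has only finitely many elements below any given bound. Since $E$ is supported on $\NN^n$, the maps $\ell$ identify $S$-terms whose nested downsets have the same intersections with $\NN^n$. Let $\Delta=\{|\lambda-\mu|:\mu\in v(\NN^n)\}$, which is discrete. If $\rho<\rho'$ and $\Delta$ has no element strictly between them, then $\EE^{\rho+}_\lambda\cong\EE^{\rho'}_\lambda$. If $\rho\notin\Delta$, then $\EE^\rho_\lambda\cong\EE^{\rho+}_\lambda$. This proves the first claim.

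For $\rho>\lambda$ we may replace $h_{\lambda-\rho}$ by $\emptyset$. With $p=h_\lambda$ and $q=h^\circ_\lambda$, we then have $\EE^\rho_\lambda\cong\im(E^p_\emptyset\to E^b_q)$ for $b=h^\circ_{\lambda+\rho}$. The transition maps are surjective. By the hypothesis on unions, the colimit is $\im(E^p_\emptyset\to E^\infty_q)\cong S^{p\,\emptyset}_{\infty q}$, and this is $G_p/G_q$ by~\ref{S2}. The same hypothesis makes the filtration exhaustive. Its remaining properties follow from the support condition.
\end{proof}

\subsection{The $2$-dimensional case}\label{secTwo}

Let $n=2$, and let $v_1,v_2>0$ have irrational ratio. Then $R=\{1,2\}$ and $F=\emptyset$, and~\eqref{eqSum} with $m=0$ gives $\rho_c=v_1+v_2$. As $v$ is injective, we may label a differential by its \emph{degree} $r\in\ZZ^2$ instead of its length $v(r)$. The main theorem now reads as follows.

\begin{corollary}
A differential of degree $r$ with $v(r)>0$ can be non-zero if and only if $r=a_m$ for some $m\geq1$, or $v(r)\geq v_1+v_2$.
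\end{corollary}

The degrees $a_m$ are those of the differentials of~\cite{M2} along the word of $v$. All others are missed by this word, beginning with $r=(1,1)$. This explains the observation on irrational slopes in~\cite[\S3.4]{M2}. The infinite word has only reached the length $v_1+v_2$, and a dense family of differentials lies between it and the limit.

Subcritical differentials also require many non-zero terms on the first page, wherever these terms are located.

\begin{corollary}
Suppose that $E$ is supported on a set $\Sigma$ and has a non-zero subcritical differential of degree $(\alpha,-\beta)$, where $\alpha\geq1$ and $\beta\geq0$. Then $|\Sigma|\geq2\min(\alpha,\beta+1)$, and this bound is attained. The same holds with the coordinates exchanged.
\end{corollary}

\begin{proof}
The slab has thickness less than $v_1+v_2$. So it contains at most one of $x+e_1$ and $x-e_2$, and at most one of $x-e_1$ and $x+e_2$. Its components are therefore paths with steps $e_1$ and $-e_2$.

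The path from $0$ to $(\alpha,-\beta)$ starts and ends with a step $e_1$, since its end points have the lowest and the highest level. If $v_1>v_2$, no two steps $e_1$ are consecutive, so there are $\alpha$ ascending runs, and $\alpha\leq\beta+1$. If $v_1<v_2$, no two steps $-e_2$ are consecutive, so there are $\beta+1$ ascending runs, and $\beta+1\leq\alpha$.

Any zigzag between the end points expands to a walk on this path, and such a walk has at least as many runs. So a zigzag has at least $2\min(\alpha,\beta+1)$ points, and the turning points and end points of the path form one of this size. Now apply Theorem~\ref{thmMain}\ref{itZig}, choosing the zigzag in $\Sigma$ shortest so that its points are distinct.
\end{proof}

\begin{example}[The golden direction]
For $v=\bigl(1,\tfrac{1+\sqrt5}2\bigr)$ the word is $1212\dots$, and the subcritical degrees are
\[
(1,0),\ (0,1),\ (2,0),\ (-1,2),\ (4,-1),\ (-4,4),\ (9,-4),\ \dots
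\]
Subtracting them from $(1,1)$ gives pairs of consecutive Fibonacci numbers, up to sign. So if $E$ is supported on $N$ points, all subcritical differentials after the first $O(\log N)$ vanish, however far apart the points are. Any later non-zero differential has length at least $v_1+v_2$.
\end{example}

\end{document}
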